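\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\iv}{^{-1}}
\newcommand{\riv}{^{\rho}}
\newcommand{\liv}{^{\lambda}}
\newcommand{\ld}{\backslash}
\newcommand{\sbl}[1]{\langle#1\rangle}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RCC}{\textsc{RCC}}
\newcommand{\LCC}{\textsc{LCC}}
\DeclareMathOperator{\sgn}{sgn}

\title[Sixth Powers in PACC-Loops]
{Sixth Powers in Power-Associative, Conjugacy Closed Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q$ be a power-associative, conjugacy closed loop with nucleus $N$.
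Kinyon and Kunen proved that the abelian group $Q/N$ has exponent dividing
$12$, and that $16$ or $27$ divides $|Q|$ when $Q$ is finite and
nonassociative. We give a short proof, starting from the defining identities,
which also lowers $12$ to the sharp value $6$. For finite $Q$, we show that
$16$ divides $|Q|$ whenever $|Q/N|$ is even, and that $27$ divides $|Q|$
whenever $3$ divides $|Q/N|$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

For elements of a loop $Q$, write $xy = xR_y = yL_x$ and $T_x = R_xL_x\iv$;
maps act on the right. One calls $Q$ \emph{conjugacy closed}, or a
\emph{CC-loop}, when the following two laws hold:
\[
xy\cdot z = xz\cdot yT_z \quad (\RCC)
\qquad\qquad
z\cdot yx = yT_z\iv\cdot zx \quad (\LCC)
\]
These loops go back to So\u{\i}kis \cite{SO} and to Goodaire and Robinson
\cite{GRA}. Their theory rests on the following fact about the nucleus, the
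subgroup of those elements which associate with all others in every position.

\begin{theorem}[Basarab \cite{BAS}]
\label{thm:basarab}
The nucleus $N$ of a CC-loop $Q$ is normal, and the quotient $Q/N$ is an
abelian group.
\end{theorem}

\begin{definition}
Let $c$ be an element of a loop $Q$, and let $c\riv = c\ld 1$,
$c\liv = 1/c$.
\begin{itemize}
\item[1.] $c$ is \emph{WIP} (has the weak inverse property) iff
$c(xc)\riv = x\riv$ and $(cx)\liv c = x\liv$ for all $x$.
The loop is \emph{WIP} iff all its elements are.
\item[2.] $c$ is \emph{extra} iff $c(x\cdot yc) = (cx\cdot y)c$ for all $x,y$.
\item[3.] $Q$ is a \emph{PACC-loop} iff it is a CC-loop in which each element
generates a group.
\end{itemize}
\end{definition}

Our subject is the following theorem, the main result of \cite{KK}
(Theorem 4.20, Corollary 4.21 and Theorem 6.4 there; see also the account in
\cite{KIN}).

\begin{theorem}[Kinyon and Kunen]
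\label{thm:KK}
Let $Q$ be a PACC-loop with nucleus $N$.
\begin{itemize}
\item[1.] If $c\in Q$, then $c^3$ is WIP, $c^6$ is extra, and $c^{12}\in N$.
Thus $Q/N$ is an abelian group of exponent dividing $12$.
\item[2.] Suppose $Q$ is finite and nonassociative. Then $16$ divides $|Q|$
if $Q$ is WIP, and $27$ divides $|Q|$ otherwise.
\end{itemize}
\end{theorem}

The only proof we know of is the original one. It takes the statement about
cubes from Kinyon, Kunen and Phillips \cite[Theorem 8.4]{KKP}, and reaches
$c^{12}$ through a study of WIP, Moufang, pseudoMoufang and extra elements.
For part (2) it also uses multiplication formulas for $2$-generated loops, a
Sylow argument, and the structure theory of extra loops.

None of this is needed here. We obtain (1) from three identities, each found
by expanding one associator, and they give more: \emph{$c^6$ already lies in
$N$} (Theorem \ref{thm:six}). The exponent $6$ is best possible (Example
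\ref{ex:sharp}). Part (2) then follows by counting, with the help of the sign
of a permutation (Theorem \ref{thm:orders}). We do not revisit the enumeration
in \cite{KK} of the PACC-loops of orders $16$ and $27$.

The closest earlier argument is \cite[Lemma 5.3 and Corollary 5.4]{KK}, where
the associator $(ab,ab,ab)$ is expanded to get exponent $6$ for $2$-generated
PACC-loops with central associators. Polarization of this kind is familiar for
loops of nilpotency class two; see Hsu \cite{HSU} for the Moufang case.
Associators with values in a module are used by Dr\'apal and Kinyon \cite{DK}
to study Buchsteiner loops. The new ingredient here is identity
\eqref{eq:square}, which requires no assumption on the center or on the number
of generators.

In \S\ref{sec:assoc} we prove the known facts that we need, including Theorem
\ref{thm:basarab}, so that the argument depends on no earlier result about
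CC-loops. Powers are treated in \S\ref{sec:powers} and orders in
\S\ref{sec:orders}. Throughout, $Q$ is a CC-loop and $N$ is its nucleus.

\section{Autotopisms and Associators}
\label{sec:assoc}

The results of this section come from \cite{BAS, GRA}, \cite[\S\S3,4]{KKP} and
\cite[\S2]{KK}. A reader who knows them needs only the notation following
Lemma \ref{lem:assoc}.

The triples $(\alpha,\beta,\gamma)$ of permutations of $Q$ satisfying
$x\alpha\cdot y\beta = (xy)\gamma$ for all $x,y$ form the group of
\emph{autotopisms}. By \RCC\ and \LCC, this group contains
\[
\RRR(z) = (R_z,T_z,R_z) \qquad\text{and}\qquad \LLL(z) = (T_z\iv,L_z,L_z).
\]
The next proof is a variant of Basarab's, as presented in
\cite[Theorem 3.1]{KKP}.

\begin{proof}[Proof of Theorem \ref{thm:basarab}]
An element $a$ is in the left, middle, or right nucleus iff, respectively,
$\sigma_1 = (L_a,I,L_a)$, $\sigma_2 = (R_a\iv,L_a,I)$, or
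$\sigma_3 = (I,R_a,R_a)$ is an autotopism. Since
$\LLL(a) = \sigma_1\sigma_2$ and $\RRR(a) = \sigma_3\sigma_2\iv$, each of the
three nuclei equals $N$.

Given $x,w\in Q$, write $w = yx$. By \RCC, $L_yR_x = T_xL_w$, and so
\[
\RRR(x)\iv\LLL(y)\RRR(x)\LLL(x)\LLL(w)\iv = (\alpha, I,\gamma),
\qquad \gamma = L_x\iv L_wL_xL_w\iv ,
\]
for some $\alpha$. In $p\alpha\cdot q = (pq)\gamma$, take $q = 1$ and then
$p=1$ to get $\alpha = \gamma = L_{1\gamma}$. Hence $1\gamma$ is in the left
nucleus. By \LCC, $1\gamma = w\ld(x\cdot wx\riv) = w\ld (wT_x\iv)$. Therefore
$wT_x\iv\in wN$, and the mirror argument gives $wT_x\in Nw$.

Taking $w\in N$ shows that $NT_x = N$, that is, $Nx = xN$. It follows that
$xN\cdot yN = (xy)N$, so the cosets of $N$ are the classes of a congruence.
Modulo this congruence, \LCC\ reads $z\cdot yx = y\cdot zx$. With $x = 1$ this
is commutativity, and then $z\cdot xy = zx\cdot y$. Inverses exist, so $Q/N$
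is an abelian group.
\end{proof}

The \emph{associator} $(x,y,z)$ is given by $xy\cdot z = (x\cdot yz)(x,y,z)$.
It lies in $N$ by Theorem \ref{thm:basarab}.

\begin{lemma}
\label{lem:assoc}
For all $x,y,z,u,v\in Q$:
\begin{itemize}
\item[1.] $(x,y,z)$ depends only on $xN,yN,zN$, and lies in the center $Z(N)$
of the group $N$.
\item[2.] $(x,y,z)$ is symmetric in its three arguments.
\item[3.] $(xy,u,v) = (x,u,v)T_y\cdot(y,u,v)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $n\in N$, the definition gives
\begin{align*}
(nx,y,z) &= (x,y,z), & (x,ny,z) &= (xn,y,z),\\
(x,y,nz) &= (x,yn,z), & (x,y,zn) &= n\iv(x,y,z)n.
\end{align*}
As left and right cosets agree, the first three equations show in turn that
each argument matters only modulo $N$. The fourth then completes (1).

For (2), let $y' = yT_x\iv$ and $y'' = yT_z$; both are in $yN$. We have
$y'x = xy$, and $y'\cdot xz = x\cdot yz$ by \LCC, so $(y',x,z) = (x,y,z)$.
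We have $zy'' = yz$, and $xz\cdot y'' = xy\cdot z$ by \RCC, so
$(x,z,y'') = (x,y,z)$. Now apply (1).

For (3), the autotopism $\LLL(uv)\LLL(u)\iv\LLL(v)\iv$ has the form
$(\alpha,\theta,\theta)$, with $\theta = L_{uv}L_u\iv L_v\iv$. From
$1\theta = 1$ we get $\alpha = \theta$, so $\theta$ is an automorphism.
Moreover $x\theta = x\cdot(u,v,x) = x\cdot(x,u,v)$. Thus
\[
xy\cdot(xy,u,v) = x(x,u,v)\cdot y(y,u,v) = xy\cdot (x,u,v)T_y\cdot(y,u,v).
\qedhere
\]
\end{proof}

Let $G = Q/N$. The relation $nx = x\cdot nT_x$ $(n\in N)$ shows that $T_x$
restricts to an automorphism of $N$, that $T_{xy} = T_xT_y$ on $N$, and that
this automorphism is inner when $x\in N$. So $Z(N)$ is a module over the
commutative ring $\ZZ[G]$. We write this module additively, with scalars on
the left. For $x,y,z\in G$, let $[x,y,z]\in Z(N)$ be the associator of any
representatives. Lemma \ref{lem:assoc} says that this bracket is symmetric and
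satisfies the \emph{product rule}
\begin{equation}
\label{eq:product}
[xy,u,v] = [x,u,v] + x[y,u,v].
\end{equation}
Since $xy = yx$ in $G$, it also satisfies the \emph{exchange rule}
\begin{equation}
\label{eq:exchange}
(x-1)[y,u,v] = (y-1)[x,u,v].
\end{equation}
By \eqref{eq:product}, each set $\{x : [x,u,v] = 0\}$ is a subgroup of $G$.
By the definition of $N$, if $[x,u,v] = 0$ for all $u,v$, then $x = 1$.

\section{WIP Elements and Powers}
\label{sec:powers}

\begin{lemma}
\label{lem:identities}
In any CC-loop, for all $x,y,z\in G$,
\begin{align}
[xy,xy,xy] &= [x,x,x] + 3x[x,y,xy] + x^3[y,y,y], \label{eq:diag}\\
[x,yz,xyz] &= [x,y,xy] + y^2[x,z,xz] + y[x^2,y,z], \label{eq:square}\\
[x^3,y,z] &= 3x[x,y,z] + (y-1)(z-1)[x,x,x]. \label{eq:cube}
\end{align}
\end{lemma}

\begin{proof}
The product rule gives $[x,y,xy] = [x,x,y] + x[x,y,y]$ and
\[
[xy,xy,xy] = [x,x,x] + 3x[x,x,y] + 3x^2[x,y,y] + x^3[y,y,y],
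\]
and \eqref{eq:diag} follows. Similarly,
\begin{align*}
[x,yz,xyz] &= [x,x,yz] + x[x,yz,yz]\\
&= [x,x,y] + y[x,x,z] + x[x,y,y] + 2xy[x,y,z] + xy^2[x,z,z]\\
&= [x,y,xy] + y^2[x,z,xz] + y\bigl(2x[x,y,z] - (y-1)[x,x,z]\bigr).
\end{align*}
By the exchange rule, $(y-1)[x,x,z] = (x-1)[x,y,z]$. So the expression in
large parentheses is $(1+x)[x,y,z] = [x^2,y,z]$, which proves
\eqref{eq:square}. Finally,
\[
[x^3,y,z] = (1+x+x^2)[x,y,z] = 3x[x,y,z] + (x-1)^2[x,y,z],
\]
and two exchanges turn the last term into $(y-1)(z-1)[x,x,x]$.
\end{proof}

\begin{lemma}
\label{lem:wip}
Let $c\in Q$ and $x = cN$. Then $c$ is WIP iff $[x,y,xy] = 0$ for all
$y\in G$. In that case, $c^2\in N$.
\end{lemma}

\begin{proof}
The equation $c(bc)\riv = b\riv$ says that
$b\cdot c(bc)\riv = bc\cdot(bc)\riv$, and $(cb)\liv c = b\liv$ says that
$(cb)\liv c\cdot b = (cb)\liv\cdot cb$. With $y = bN$, each of these means
$[x,y,(xy)\iv] = 0$, or equivalently $[x,y,xy] = 0$. If this holds for all
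$y$, then \eqref{eq:square} gives $[x^2,y,z] = 0$ for all $y,z$, so $x^2 = 1$.
\end{proof}

The last assertion sharpens \cite[Theorem 4.19]{KK}, which gives
$c^2c^2\in N$. When every element of $Q$ is WIP, it is due essentially to
Basarab; see \cite[\S7]{KKP}.

\begin{theorem}
\label{thm:six}
If $Q$ is a PACC-loop and $c\in Q$, then $c^3$ is WIP and $c^6\in N$.
Thus $Q/N$ is an abelian group of exponent dividing $6$.
\end{theorem}

\begin{proof}
Here $[x,x,x] = 0$ for all $x\in G$. So \eqref{eq:diag} gives
$3[x,y,xy] = 0$ for all $x,y$. Now \eqref{eq:square}, multiplied by $3$, and
\eqref{eq:cube} give
\begin{equation}
\label{eq:pacc}
3[x^2,y,z] = 0 \qquad\text{and}\qquad [x^3,y,z] = 3x[x,y,z]
\end{equation}
for all $x,y,z$. Hence $[x^6,y,z] = 3x^2[x^2,y,z] = 0$, and so $x^6 = 1$.
Also
\[
[x^3,y,x^3y] = 3x[x,y,x^2\cdot xy] = 3x[x,y,x^2] + 3x^3[x,y,xy] = 0,
\]
so cubes are WIP by Lemma \ref{lem:wip}.
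\end{proof}

Nuclear elements are obviously extra, so this proves Theorem \ref{thm:KK}(1).
The other two quotients considered in \cite[Corollary 4.21]{KK} can be read
off as well, although we shall not use them.

\begin{corollary}
In a PACC-loop $Q$, the set $W$ of WIP elements and the set $E$ of extra
elements are normal subloops. The quotients $Q/W$ and $Q/E$ are abelian groups
of exponents dividing $3$ and $6$, respectively.
\end{corollary}

\begin{proof}
If $c^2\in N$, then $cN = c^3N$, so $c$ is WIP. By Lemma \ref{lem:wip}, then,
$W$ is the preimage of the subgroup $\{x\in G : x^2 = 1\}$, and this subgroup
contains all cubes.

Next, $(ca\cdot b)c = c(a\cdot bc)\cdot(c,a,bc)(ca,b,c)$. So with $x = cN$,
the element $c$ is extra iff
\[
0 = [x,y,xz] + [xy,z,x] = [x,x,y] + [x,x,z] + 2x[x,y,z]
\]
for all $y,z$; that is (first take $z = 1$), iff $[x,x,y] = 0$ and
$2[x,y,z] = 0$ for all $y,z$. The set of such $x$ contains $1$ and is closed
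under products, by \eqref{eq:product} and
$[xw,xw,y] = [x,x,y] + 2x[x,w,y] + x^2[w,w,y]$. As $G$ has exponent dividing
$6$, this set is a subgroup, and $E$ is its preimage.
\end{proof}

\section{Orders}
\label{sec:orders}

In this section $Q$ is a finite PACC-loop. By Theorem \ref{thm:six},
$G = C\times S$, where the cubes form the elementary abelian $2$-group $C$ and
the squares form the elementary abelian $3$-group $S$. For subgroups $X,Y,Z$
of $G$, we write $[X,Y,Z] = 0$ when the bracket vanishes on
$X\times Y\times Z$.

\begin{lemma}
\label{lem:sylow}
If $P\in\{C,S\}$ and $[P,P,P] = 0$, then $P$ is trivial.
\end{lemma}

\begin{proof}
Let $P'$ be the other factor of $G$. By \eqref{eq:pacc},
$[x^2,y^3,z] = 3y[x^2,y,z] = 0$, so $[P,P',G] = 0$. Since $G = PP'$, the
hypothesis gives first $[P,P,G] = 0$ and then $[P,G,G] = 0$.
\end{proof}

The next lemma replaces the analysis of small loops in \cite[\S5]{KK}. The
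calculation in its proof is an instance of the standard expansion of a
commutator of a product; compare \cite[\S4]{DK} and \cite[\S8]{KK}.

\begin{lemma}
\label{lem:parity}
Suppose that $a,b\in Q$, that $a^2\in N$, and that $k = (a,a,b)$ has order
$2$. Then $4$ divides $|N|$.
\end{lemma}

\begin{proof}
Let $p = a^2$ and write $ba = ab\cdot d$, with $d\in N$. By Lemma
\ref{lem:assoc},
\[
ab\cdot a = (a\cdot ba)k = (a\cdot ab)dk = (a\cdot ab)kd = pb\cdot d,
\]
and therefore
\[
b\cdot pk = ba\cdot a = (ab\cdot a)\cdot dT_a = b\cdot(pT_b\cdot d\cdot dT_a).
\]
So $pk = pT_b\cdot d\cdot dT_a$ in the group $N$.

For $n\in N$, let $\sgn n$ be the sign of the permutation $m\mapsto mn$ of
$N$. Then $\sgn$ is a homomorphism. It is invariant under automorphisms of
$N$, because conjugate permutations have the same sign. Applying it to the
last equation gives $\sgn k = 1$. But $m\mapsto mk$ is a product of $|N|/2$
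transpositions, so $|N|/2$ is even.
\end{proof}

\begin{theorem}
\label{thm:orders}
Let $Q$ be a finite PACC-loop.
\begin{itemize}
\item[1.] If $3$ divides $|Q/N|$, then $27$ divides $|Q|$.
\item[2.] If $2$ divides $|Q/N|$, then $16$ divides $|Q|$.
\end{itemize}
In particular, if $Q$ is not WIP, then $27$ divides $|Q|$; and if $Q$ is WIP
but not a group, then $16$ divides $|Q|$.
\end{theorem}

\begin{proof}
For (1): By Lemma \ref{lem:sylow}, some bracket of elements of $S$ is nonzero.
It has order $3$ by \eqref{eq:pacc}, so $3$ divides $|N|$. Also $S$ is not
cyclic, since $[s,s,s] = 0$ implies $[\sbl{s},\sbl{s},\sbl{s}] = 0$. So $9$
divides $|G|$.

For (2): By Lemma \ref{lem:sylow}, we may choose $x,y,z\in C$ with
$k = [x,y,z]\ne 0$. Take $x = y$ if this is possible. Whether it is or not, we
have $[x,x,y] = 0$. Hence
\[
(x-1)k = (z-1)[x,x,y] = 0 \qquad\text{and}\qquad (x+1)k = [x^2,y,z] = 0,
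\]
so $k$ has order $2$.

If $x = y$, then $x\ne 1$ and $z\notin\sbl{x}$, so $4$ divides $|G|$; and $4$
divides $|N|$ by Lemma \ref{lem:parity}. Otherwise $[u,u,v] = 0$ for all
$u,v\in C$. Since $k \ne 0$, none of $x,y,z$ then lies in the subgroup
generated by the other two. So $8$ divides $|G|$, while $2$ divides $|N|$.
In both cases $16$ divides $|Q| = |G|\,|N|$.

Finally, if $Q$ is not WIP, then $G\ne C$ by Lemma \ref{lem:wip} and Theorem
\ref{thm:six}, and (1) applies. If $Q$ is WIP but not a group, then $G$ has
exponent $2$ by Lemma \ref{lem:wip}, and (2) applies.
\end{proof}

This completes the proof of Theorem \ref{thm:KK}.

\begin{example}
\label{ex:sharp}
There are nonassociative PACC-loops of orders $16$ and $27$ \cite{KKP, KK}.
Modulo their nuclei, they are a nontrivial $2$-group and a nontrivial
$3$-group. Their direct product $Q$ is therefore a PACC-loop for which $Q/N$
has exponent exactly $6$. By Theorem \ref{thm:orders}, its order $432$ divides
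the order of every finite PACC-loop with this property.
\end{example}

\end{document}
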